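\documentclass[a4paper,11pt,english]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{babel}

\newtheorem{thm}{Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\p}{\mathfrak p}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Ql}{\mathbb Q_\ell}

\title{A short solution of the $\ell$-adic and radical support problems for products of abelian varieties and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P$ and $Q$ be rational points of $G=A\times T$, where $A$ is an abelian variety and $T$ is a torus over a number field. Perucca proved that an endomorphism of $G$ sends $P$ to a non-zero multiple of $Q$, provided that the orders of the reductions of $P$ bound those of $Q$ in an $\ell$-adic or in a radical sense. We give one short proof for both conditions. It uses the powers of a single Frobenius element in place of the homotheties of Serre and Bogomolov. It needs no theorem on the degrees of Kummer extensions and no decomposition of $G$ into simple factors.
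\end{abstract}

\section{Introduction}

Throughout, $K$ is a number field and $G=A\times T$, where $A$ is an abelian variety and $T$ is a torus over $K$. Let $P,Q\in G(K)$. If $Q$ is the image of $P$ under an endomorphism, then the following condition holds, where ``almost all'' means ``all but finitely many''.

\begin{description}
\item[(SP)] For almost all primes $\p$ of $K$, the order of $(P \bmod \p)$ is a multiple of the order of $(Q \bmod \p)$.
\end{description}

The support problem asks for a converse. Corrales-Rodrig\'a\~nez and Schoof \cite{CS} treated the multiplicative group and elliptic curves, and Larsen \cite{Larsen} treated all abelian varieties. Perucca \cite{PeruccaSupport} allowed a torus factor and replaced (SP) by either of two weaker conditions.

\begin{description}
\item[(LSP)] There is a prime number $\ell$ such that, for almost all $\p$, every power of $\ell$ dividing the order of $(Q \bmod \p)$ divides the order of $(P \bmod \p)$.

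\item[(RSP)] There is an infinite set $S$ of prime numbers such that each $\ell\in S$ has this property: for almost all $\p$, if $\ell$ does not divide the order of $(P \bmod \p)$, then it does not divide the order of $(Q \bmod \p)$.
\end{description}

In (RSP) the exceptional primes may depend on $\ell$. We give a new proof of the Main Theorem of \cite{PeruccaSupport}.

\begin{main*}
If $P,Q\in G(K)$ satisfy (LSP) or (RSP), then $\phi(P)=cQ$ for some $\phi\in\End_K G$ and some integer $c\neq 0$.
\end{main*}

The proof in \cite{PeruccaSupport} reduces to a product of simple groups, extracts an independent point from $P$, and then appeals to a theorem of \cite{PeruccaOrder} prescribing the valuations of the orders of reductions. That theorem extends a method of Khare and Prasad \cite{KP}. It rests on Bertrand's bound for Kummer extensions \cite{Bertrand} and on Bogomolov's theorem on homotheties \cite{Bogomolov}.

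Two other proofs cover abelian varieties, each under one of the two conditions. Larsen's proof works under (RSP). It is carried out modulo a large prime $\ell$, and uses Serre's theorem on homotheties for large $\ell$ and a mod $\ell$ form of Faltings' theorem. A proof by Wittenberg \cite{Wittenberg}, inspired by \cite{LS}, works under (LSP). We know these last two unpublished notes only at second hand, and rely here on the account in \cite{PeruccaSupport}.

In \cite{Larsen} and \cite{PeruccaOrder} one must construct a Galois automorphism that fixes given division points and also moves enough torsion points. This takes a homothety and a proof that certain fields are linearly disjoint. Our observation is that such automorphisms are available from the start. Take a prime at which $P$ and $Q$ have order coprime to $\ell$, and a Frobenius element $\sigma$ at that prime. Then $\sigma$ fixes compatible $\ell^n$-th roots of both points, for all $n$. Its powers fix the same roots, have no eigenvalue $1$ on the Tate module, and come arbitrarily close to the identity there. This lets us compare the Kummer cocycles of $P$ and $Q$ in a few lines (third step of section~\ref{sectionproof}). The argument is the same for every $\ell$, for tori and abelian varieties, and for points of finite or infinite order. The one deep input is Faltings' theorem, which also underlies \cite{Larsen} and \cite{Bertrand}.

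The remaining ideas are known. Orders of reductions are read off from Frobenius elements as in Pink \cite{Pink} and Jones--Rouse \cite{JR}, and our Lemma~\ref{fixed} and second step follow them. The eigenvalue argument of Lemma~\ref{cocycle} goes back to Serre \cite{SerreCongruence}. The fourth step and the end of the fifth are $\ell$-adic versions of \cite[Lemmas 5 and 3]{Larsen}, in the tradition of Ribet's Kummer theory \cite{Ribet}. We do not discuss the further results of \cite{PeruccaSupport} on the size of $c$ and on the multilinear problem.

\section{Preliminaries}

Write $\Gamma=\Gal(\bar K/K)$ and $E=\End_K G$. The additive group of $E$ is finitely generated. Fix an open subscheme of the spectrum of the ring of integers of $K$ over which $A$ extends to an abelian scheme, $T$ to a torus, and $P$ and $Q$ to sections. We call its primes \emph{good}. Let $k_\p$ be the residue field at $\p$. A \emph{Frobenius at $\p$} is an element of $\Gamma$ that stabilizes a prime of $\bar K$ above $\p$ and induces $x\mapsto x^{\#k_\p}$ on its residue field.

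Let $\ell$ be a prime number. A \emph{division sequence} of $R\in G(K)$ is a sequence $(R_n)_{n\geq0}$ in $G(\bar K)$ with $R_0=R$ and $\ell R_{n+1}=R_n$. The division sequences of $0$ form the Tate module $\Lambda$, and those of $R$ form a torsor under $\Lambda$. Put $V=\Lambda\otimes\Ql=V_A\oplus V_T$. Let $\rho:\Gamma\to\GL(V)$ be the Galois action and let $H$ be its kernel. Recall that $V_T=Y\otimes\Ql(1)$, where $Y$ is the cocharacter lattice of $T$, on which $\Gamma$ acts through a finite quotient.

We use the following standard results.

\begin{description}
\item[Chebotarev.] The Frobenius elements at the primes outside any given finite set are dense in $\Gamma$.

\item[Weil] (\cite[\S21]{Mumford}). Let $\sigma$ be a Frobenius at a good prime $\p\nmid\ell$, and put $q=\#k_\p$. The eigenvalues of $\sigma$ on $V_A$ are algebraic numbers whose complex absolute values all equal $q^{1/2}$. On $V_T$ the eigenvalues are $q$ times roots of unity, by the formula above.

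\item[Faltings] (\cite[S\"atze 3, 4]{Faltings}). The $\Gamma$-module $V_A$ is semisimple, and $\End_\Gamma V_A=\End_K A\otimes\Ql$. The same holds for $T$, by Maschke's theorem and the equality $\End_K T=\End_\Gamma Y$. There are no non-zero $\Gamma$-maps between $V_A$ and $V_T$, because $\sigma$ has different eigenvalues on them. So $V$ is semisimple and $\End_\Gamma V=E\otimes\Ql$.

\item[Mordell--Weil and Dirichlet.] For a finite extension $L$ of $K$, the groups $A(L)$ and $\mathcal O_L^\times$ are finitely generated. The quotient $L^\times/\mathcal O_L^\times$ is free abelian, being a group of fractional ideals. So if $L$ splits $T$, then $G(L)$ is the direct sum of a finitely generated group and a free abelian group.

\item[Lie theory] (\cite[Part II, Chapter V]{SerreLie}). A closed subgroup of $\GL(V)$ is an $\ell$-adic Lie group. Continuous homomorphisms of $\ell$-adic Lie groups are analytic, and two of them with the same differential at $1$ agree on an open subgroup.
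\end{description}

\begin{lem}\label{fixed}
Let $g$ be a Frobenius at a good prime $\p\nmid\ell$, and let $R\in G(K)$ be integral at $\p$. The order of $(R\bmod\p)$ is coprime to $\ell$ if and only if $g$ fixes a division sequence of $R$.
\end{lem}
\begin{proof}
Multiplication by $\ell$ is finite \'etale on the model of $G$ at $\p$. Hence reduction modulo the prime of $\bar K$ attached to $g$ is a bijection from the division sequences of $R$ to those of $(R\bmod\p)$ in $G(\bar k_\p)$. It carries the action of $g$ to that of the Frobenius of $k_\p$. So $g$ fixes a division sequence of $R$ if and only if $(R\bmod\p)$ has a division sequence inside $G(k_\p)$. In a finite abelian group, the elements that have a division sequence are those of order coprime to $\ell$.
\end{proof}

A \emph{cocycle} is a continuous map $\xi:\Gamma\to V$ such that $\xi(gh)=\xi(g)+g\xi(h)$.

\begin{lem}\label{cocycle}
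Let $\sigma$ be a Frobenius at a good prime not above $\ell$. A cocycle $\xi$ that vanishes on $H$ and at $\sigma$ vanishes on an open subgroup of $\Gamma$.
\end{lem}
\begin{proof}
The cocycle factors through the Lie group $\rho(\Gamma)$, whose Lie algebra $\mathfrak g$ lies in $\End V_A\times\End V_T$. The map $g\mapsto(\xi(g),g)$ is a continuous homomorphism from $\rho(\Gamma)$ to $V\rtimes\GL(V)$, so $\xi$ has a differential $D:\mathfrak g\to V$ at $1$. Since $\xi(\sigma)=0$, we have $\xi(\sigma g\sigma^{-1})=\sigma\xi(g)$, and therefore
$$D(\sigma X\sigma^{-1})=\sigma D(X)\qquad(X\in\mathfrak g).$$
An eigenvalue of $X\mapsto\sigma X\sigma^{-1}$ on $\mathfrak g$ is a quotient of two eigenvalues of $\sigma$ on $V_A$, or of two on $V_T$. By Weil's theorem it has absolute value $1$, whereas the eigenvalues of $\sigma$ on $V$ have absolute value greater than $1$. Thus $D$ intertwines two operators with no common eigenvalue, so $D=0$. It follows that the homomorphisms $g\mapsto(\xi(g),g)$ and $g\mapsto(0,g)$ agree on an open subgroup.
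\end{proof}

\section{The proof of the Main Theorem}\label{sectionproof}

\noindent\emph{First step: the choice of $\ell$ and $\sigma$.}
We arrange that, for some prime number $\ell$:
\begin{enumerate}
\item[(i)] for almost all $\p$, if $(P\bmod\p)$ has order coprime to $\ell$, then so does $(Q\bmod\p)$;
\item[(ii)] at some good prime $\p_0\nmid\ell$, both points have order coprime to $\ell$.
\end{enumerate}
Under (RSP), take any good prime $\p_0$, and then any $\ell\in S$ that divides neither $\#k_{\p_0}$ nor $\#G(k_{\p_0})$. Under (LSP), take a good prime $\p_0\nmid\ell$ and multiply both points by $\#G(k_{\p_0})$. This preserves (LSP), and the conclusion for the new points implies the conclusion for the old ones.

Let $\sigma$ be a Frobenius at $\p_0$. By (ii) and Lemma~\ref{fixed}, there are division sequences $(P_n)$ of $P$ and $(Q_n)$ of $Q$ that are fixed by $\sigma$. Define cocycles $a,b:\Gamma\to\Lambda$ by
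$$a(g)=(gP_n-P_n)_n,\qquad b(g)=(gQ_n-Q_n)_n.$$
Both vanish at every power of $\sigma$.

\medskip
\noindent\emph{Second step: if $g\in\Gamma$ and $g-1$ is invertible on $V$, then}
\begin{equation}\label{implication}
a(g)\in(g-1)\Lambda\quad\Longrightarrow\quad b(g)\in(g-1)\Lambda.
\end{equation}
For $x\in\Lambda$, the element $g$ moves the sequence $(P_n)+x$ by $a(g)+(g-1)x$. So the left side of \eqref{implication} says that $g$ fixes a division sequence of $P$, and the right side says the same for $Q$. By (i) and Lemma~\ref{fixed}, the implication holds for every Frobenius at the primes outside a finite set. The counterexamples to our claim are the elements $g$ with
$$\det(g-1)\neq0,\qquad (g-1)^{-1}a(g)\in\Lambda,\qquad (g-1)^{-1}b(g)\notin\Lambda.$$
They form an open subset of $\Gamma$, because $\Lambda$ is open and closed in $V$. By Chebotarev's theorem this set is empty.

\medskip
\noindent\emph{Third step: if $\tau\in H$ and $a(\tau)=0$, then $b(\tau)=0$.}
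For $n\geq1$ put $g=\tau\sigma^n$. Then $a(g)=0$ and $b(g)=b(\tau)$. Also $g$ acts on $V$ as $\sigma^n$, so $g-1$ is invertible by Weil's theorem. From \eqref{implication} we get
$$b(\tau)\in(\sigma^n-1)\Lambda\qquad\text{for every }n\geq1.$$
For each $r$, some positive power of $\sigma$ acts trivially on the finite group $\Lambda/\ell^r\Lambda$. Hence $b(\tau)\in\bigcap_r\ell^r\Lambda=0$.

\medskip
\noindent\emph{Fourth step: there are $m\geq0$ and $\psi\in E\otimes\Zl$ such that $\ell^m b=\psi\circ a$ on $H$.}
The restriction of $(a,b)$ to $H$ is a continuous homomorphism to $\Lambda\oplus\Lambda$. Its image $M$ is a closed subgroup, hence a $\Zl$-submodule. It is stable under $\Gamma$, because $a(g\tau g^{-1})=ga(\tau)$ for $g\in\Gamma$ and $\tau\in H$, and likewise for $b$. By the third step, $M\otimes\Ql$ meets $0\oplus V$ only in $0$. It is therefore the graph of a $\Gamma$-map from a subrepresentation of $V$ to $V$. By Faltings' theorem this map extends to a $\Gamma$-endomorphism of $V$, and the extension lies in $E\otimes\Ql$. Write the extension as $\ell^{-m}\psi$ with $\psi\in E\otimes\Zl$.

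\medskip
\noindent\emph{Fifth step: the conclusion.}
The cocycle $\xi=\ell^m b-\psi\circ a$ vanishes on $H$ and at $\sigma$. By Lemma~\ref{cocycle} it vanishes on $\Gal(\bar K/L)$ for some finite extension $L$ of $K$, which we enlarge so that it splits $T$. For each $n$, choose $\phi_n\in E$ congruent to $\psi$ modulo $\ell^n$. The $n$-th component of $\xi(g)\in\Lambda$ is $gR_n-R_n$, where $R_n=\ell^mQ_n-\phi_n(P_n)$. Hence $R_n\in G(L)$, and
$$\ell^mQ-\phi_n(P)=\ell^nR_n\in\ell^nG(L).$$
So the class of $\ell^mQ$ in $G(L)/EP$ is divisible by every power of $\ell$. Since $EP$ is finitely generated, this quotient is, like $G(L)$, the direct sum of a finitely generated group and a free abelian group. In such a group an element divisible by every power of $\ell$ has finite order. Therefore $cQ\in EP$ for some integer $c\neq0$. \hfill$\square$

\begin{rem}
After the first step only (i) and (ii) are used. So (RSP) is needed for just one prime $\ell$ that does not divide $\#k_{\p_0}\cdot\#G(k_{\p_0})$, where $\p_0$ is any good prime. The exceptional primes in (LSP) and (RSP) may also form a set of Dirichlet density zero, since the Frobenius elements at the other primes are still dense in $\Gamma$.
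\end{rem}

\begin{thebibliography}{99}

\bibitem{Bertrand} D. Bertrand, \emph{Galois representations and transcendental numbers}, in: New Advances in Transcendence Theory (Durham, 1986), Cambridge Univ. Press, 1988, 37--55.

\bibitem{Bogomolov} F. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris S\'er. A--B \textbf{290} (1980), A701--A703.

\bibitem{CS} C. Corrales-Rodrig\'a\~nez and R. Schoof, \emph{The support problem and its elliptic analogue}, J. Number Theory \textbf{64} (1997), 276--290.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{JR} R. Jones and J. Rouse, \emph{Galois theory of iterated endomorphisms}, Proc. London Math. Soc. \textbf{100} (2010), 763--794.

\bibitem{KP} C. Khare and D. Prasad, \emph{Reduction of homomorphisms mod $p$ and algebraicity}, J. Number Theory \textbf{105} (2004), 322--332.

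\bibitem{Larsen} M. Larsen, \emph{The support problem for abelian varieties}, J. Number Theory \textbf{101} (2003), 398--403; arXiv:math/0211118.

\bibitem{LS} M. Larsen and R. Schoof, \emph{Whitehead's lemma and Galois cohomology of abelian varieties}, unpublished, 2004.

\bibitem{Mumford} D. Mumford, \emph{Abelian Varieties}, Oxford Univ. Press, 1970.

\bibitem{PeruccaOrder} A. Perucca, \emph{Prescribing valuations of the order of a point in the reductions of abelian varieties and tori}, J. Number Theory \textbf{129} (2009), 469--476.

\bibitem{PeruccaSupport} A. Perucca, \emph{Two variants of the support problem for products of abelian varieties and tori}, J. Number Theory \textbf{129} (2009), 1883--1892; arXiv:0712.2815.

\bibitem{Pink} R. Pink, \emph{On the order of the reduction of a point on an abelian variety}, Math. Ann. \textbf{330} (2004), 275--291.

\bibitem{Ribet} K. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. \textbf{46} (1979), 745--761.

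\bibitem{SerreCongruence} J.-P. Serre, \emph{Sur les groupes de congruence des vari\'et\'es ab\'eliennes II}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 731--737.

\bibitem{SerreLie} J.-P. Serre, \emph{Lie Algebras and Lie Groups}, Lecture Notes in Math. 1500, Springer, 1992.

\bibitem{Wittenberg} O. Wittenberg, \emph{Le probl\`eme du support pour les vari\'et\'es ab\'eliennes, d'apr\`es Larsen}, unpublished note.

\end{thebibliography}

\end{document}
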